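\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\parag}[1]{\medskip\noindent{\bf #1}}

\title{Many flats, few in convex position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of $k$-flats in $\R^d$ is in convex position if some $d$-dimensional polytope meets each of them in a $k$-face. B\'ar\'any, Kalai and P\'or asked whether this property has a finite Helly number. We show that it does not whenever $d\ge3$ and $k\ge1$, which settles every case left open. For $1\le k\le d-2$ we construct $2^m$ generic $k$-flats such that any $h$ of them are in convex position, while the largest subfamily in convex position has size $O(hm^{d-2})$. In particular, the number of generic lines in $\R^3$ needed to force $n$ in convex position is
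$$2^{\Theta(n)}.$$
This is the only case outside the plane in which the growth is exponential.
\end{abstract}

\section{Introduction}

Let $0\le k\le d-1$. Distinct $k$-flats $U_1,\dots,U_n\subset\R^d$ are in \emph{convex position} if there is a $d$-dimensional convex polytope $P$ such that $U_i\cap P$ is a $k$-dimensional face of $P$ for every $i$. For $k=0$ this is the usual notion for points.

Write $ES_d(n)$ for the least $N$ such that among any $N$ points in general position in $\R^d$ some $n$ are in convex position. The study of this function goes back to Erd\H{o}s and Szekeres \cite{ES35,ES60}, whose lower bound and the upper bound of Suk \cite{Suk} together give $ES_2(n)=2^{n+o(n)}$. Higher dimensions behave differently. Pohoata and Zakharov \cite{PZ} proved that $ES_d(n)=2^{o(n)}$ for $d\ge3$, and Shao \cite{Shao} recently sharpened this to
\begin{equation}\label{points}
ES_d(n)\le 2^{O(n^{32/33}\log n)}\qquad(d\ge3).
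\end{equation}
From the other side, K\'arolyi and Valtr \cite{KV} showed that $\log ES_d(n)=\Omega(n^{1/(d-1)})$, and F\"uredi conjectured that this is the truth (see \cite{KV}).

The corresponding problem for lines in the plane was studied by B\'ar\'any, Rold\'an-Pensado and T\'oth \cite{BRT}. B\'ar\'any, Kalai and P\'or \cite{BKP} then treated all $k$ and $d$. They proved that every large family of $k$-flats in general position has $n$ members in convex position, and that families which are not in convex position exist.

They also asked whether convex position can be checked locally. Say that the pair $(d,k)$ has a \emph{finite Helly number} if there is an $h$ with the following property: a finite family of $k$-flats in general position in $\R^d$ is in convex position as soon as all its subfamilies of size at most $h$ are. For points, Carath\'eodory's theorem gives $h=d+2$. For lines in the plane the Helly number is $5$, as recalled in \cite[Section 1]{BKP}. The question raised there is whether it is finite for other flats. Our first result shows that it never is.

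We call a family of flats \emph{generic} if its coordinates are algebraically independent over $\mathbb Q$; the coordinates are specified in Section 2. Generic families are in general position in the sense of \cite{BKP}. All our examples survive small perturbations, so they serve equally well for any other dense notion of general position.

\begin{theorem}\label{helly}
Let $d\ge3$ and $1\le k\le d-1$. For every $h$ there is a finite generic family of $k$-flats in $\R^d$ which is not in convex position, although all its subfamilies of size at most $h$ are. Thus the Helly number is finite if and only if $k=0$ or $d=2$.
\end{theorem}

For flats other than hyperplanes much more is true. The local condition does not even force a subfamily in convex position of more than polylogarithmic size.

\begin{theorem}\label{main}
For every $d\ge3$ there is a constant $C$ such that the following holds for all $1\le k\le d-2$, $h\ge2$ and $m\ge1$. There is a generic family of $2^m$ $k$-flats in $\R^d$ in which every subfamily of size at most $h$ is in convex position, and no subfamily of size greater than $Chm^{d-2}$ is.
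\end{theorem}

This brings us to the quantitative problem. Let $ES_d(k,n)$ be the least $N$ such that every generic family of $N$ $k$-flats in $\R^d$ has $n$ members in convex position. Then $ES_d(0,n)=ES_d(n)$. The arguments of \cite{BKP} give $ES_d(k,n)\le 2^{n+o(n)}$ for $k\le d-2$, and $ES_d(d-1,n)\le\binom{2n-4}{n-2}$ for hyperplanes. The authors ask how good the latter bound is, and what happens for intermediate $k$.

Genericity is essential for $0<k<d-1$. The general position assumption of \cite{BKP} allows all the flats to be parallel, and parallel flats merely reproduce the problem for points. Such examples are unstable. For instance, the lines $\{(s,a_i+\varepsilon sb_i):s\in\R\}$ are in convex position for every $\varepsilon>0$, whatever the points $a_i\in\R^2$ are, provided that the points $b_i$ are in convex position. For generic flats in this range we know of no earlier lower bound that grows with $n$, apart from the trivial one.

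\begin{theorem}\label{growth}
Fix $d\ge2$ and $0\le k\le d-1$.
\begin{enumerate}
\item[(i)] If $1\le k\le d-2$, then $ES_d(k,n)\ge 2^{\Omega(n^{1/(d-2)})}$.
\item[(ii)] If $d=2$ or $(d,k)=(3,1)$, then $ES_d(k,n)=2^{\Theta(n)}$. In all other cases $ES_d(k,n)\le 2^{O(n^{32/33}\log n)}$.
\end{enumerate}
\end{theorem}

So lines in space behave like points in the plane, and unlike points or planes in space. The subexponential bound in (ii) is a short deduction from \eqref{points}; the main work lies in the lower bound. For hyperplanes, general position in \cite{BKP} means that the arrangement is simple, and a small perturbation does not change which subfamilies of a simple arrangement are in convex position. Hence (ii) also applies to the function considered there, and shows that the exponential bound for hyperplanes is far from the truth when $d\ge3$.

\section{Preliminaries}

\parag{Support systems.} For a flat $U\subset\R^d$, let $\widehat U\subset\R^{d+1}$ be the linear span of $\{1\}\times U$. A \emph{weak support system} for $U_1,\dots,U_n$ consists of nonzero vectors $z_i\in\widehat U_i$ and nonzero linear functionals $\varphi_i$ vanishing on $\widehat U_i$, such that $\varphi_i(z_j)\ge0$ for all $i,j$. The system is \emph{strict} if $\varphi_i(z_j)>0$ for all $i\ne j$ and every $z_j$ has positive first coordinate. Part (a) of the next lemma is a reformulation of the equivalent definition of convex position in \cite[Section 2]{BKP}.

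\begin{lemma}\label{support}
Let $U_1,\dots,U_n$ be distinct $k$-flats, where $n\ge2$.
\begin{enumerate}
\item[(a)] They are in convex position if and only if they have a strict support system.
\item[(b)] Having a strict support system is preserved by all sufficiently small perturbations of the flats. So is having no weak support system.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that the $F_i=U_i\cap P$ are $k$-faces of a polytope $P$. Take $z_i$ in the relative interior of $F_i$, and an affine function $\varphi_i$ which vanishes on $F_i$ and is positive on the rest of $P$. Then $\varphi_i$ vanishes on $U_i$. Distinct $k$-faces do not contain relative interior points of each other, so $\varphi_i(z_j)>0$ for $i\ne j$.

Conversely, rescale a strict system so that $z_i$ is a point of $U_i$. Take a small $k$-simplex $F_i\subset U_i$ around each $z_i$, and a small $d$-simplex $F_0$ around the centroid of the $z_i$. Then $\varphi_i$ is positive on every $F_j$ with $j\ne i$. Hence $P=\operatorname{conv}(F_0\cup\dots\cup F_n)$ has $F_i=U_i\cap P$ as a face.

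(b) For the first claim, project $z_i$ onto the perturbed subspace and $\varphi_i$ onto its annihilator. For the second, normalize all $z_i$ and $\varphi_i$ to have length one. By compactness, a limit of families with weak support systems has a weak support system.
\end{proof}

\parag{Matrices.} Put $p=d-k$ and $q=k+1$. A real $p\times q$ matrix $M$ defines the $k$-flat $U(M)$ with
$$\widehat{U(M)}=\{(x,Mx):x\in\R^q\}.$$
These flats are dense among all $k$-flats. A family is \emph{generic} if it has the form $U(M_1),\dots,U(M_N)$, with all the matrix entries algebraically independent over $\mathbb Q$. Generic families are dense among all families of size $N$.

The functionals vanishing on $\widehat{U(M)}$ are $(x,y)\mapsto\lambda^{\top}(y-Mx)$ with $\lambda\in\R^p$. So a weak support system for $U(M_1),\dots,U(M_n)$ is a choice of nonzero vectors $\lambda_i\in\R^p$ and $x_i\in\R^q$ with
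\begin{equation}\label{weak}
\lambda_i^{\top}(M_j-M_i)\,x_j\ge0\qquad\text{for all }i\ne j.
\end{equation}
It is strict if these inequalities are strict and each $x_j$ has positive first coordinate.

\parag{Sections and projections.} The first inequality below is the section argument of \cite{BKP}, and the second is its dual.

\begin{prop}\label{reduce}
If $k\le d-2$, then $ES_d(k,n)\le ES_{d-k}(n)$. If $k\ge1$, then $ES_d(k,n)\le ES_{k+1}(2n-1)$. Finally, $ES_d(d-1,2n-1)\ge ES_d(n)$.
\end{prop}

\begin{proof}
The first columns $a_i$ of a generic family of matrices are in general position in $\R^{d-k}$. If $n$ of them are in convex position, choose $\lambda_i$ with $\lambda_i\cdot(a_j-a_i)>0$ for $j\ne i$. Together with $x_j=(1,0,\dots,0)$, this is a strict support system.

The first rows $b_i$ are in general position in $\R^{k+1}$. If $2n-1$ of them are in convex position, choose $y_j$ with $(b_j-b_i)\cdot y_j>0$ for $i\ne j$ and with nonzero first coordinate. For $n$ indices that coordinate has the same sign $\varepsilon$. For these, take $x_j=\varepsilon y_j$ and $\lambda_i=(\varepsilon,0,\dots,0)$.

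For hyperplanes the $M_i$ are arbitrary generic row vectors in $\R^d$, and the $\lambda_i$ are scalars. In a strict system of size $2n-1$, some $n$ of the $\lambda_i$ have the same sign. By \eqref{weak}, the corresponding points $M_i$ are in convex position.
\end{proof}

\parag{Binary strings.} For distinct $\sigma,\tau\in\{0,1\}^m$, let $t(\sigma,\tau)$ be the first position where they differ. We call it their \emph{splitting level}, and write $\sigma\prec\tau$ if $\sigma$ has a $0$ there. Note that the three pairs formed by three strings cannot all have the same splitting level.

The next lemma is the core of Theorem \ref{main}. Each string carries two free parameters, which will be the angle of its supporting hyperplane and the position of its point of contact. Nevertheless, the number of strings is only linear in $1/\delta$.

\begin{lemma}\label{count}
Let $0<\delta\le1$ and $0\le T\le m$. Let $c_1,\dots,c_m$ be real numbers at pairwise distance at least $\delta$, and let $\omega_1,\dots,\omega_T\in\{\pm1\}$. Suppose that $S\subset\{0,1\}^m$, that the numbers $u_\sigma$, $\sigma\in S$, lie in an interval of length $1$, and that so do the numbers $v_\sigma$. Assume that for all $\sigma\prec\tau$ in $S$, with $t=t(\sigma,\tau)$:
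\begin{enumerate}
\item[(a)] if $t\le T$, then $\omega_t(u_\sigma+v_\tau-c_t)\ge0\ge\omega_t(u_\tau+v_\sigma-c_t)$;
\item[(b)] if $t>T$, then $c_t$ lies in the closed interval with endpoints $v_\sigma$ and $v_\tau$.
\end{enumerate}
Then $|S|\le72/\delta$.
\end{lemma}

\begin{proof}
Divide $S$ into \emph{groups} according to the first $T$ digits. Choose a representative in each group, and replace $u_\sigma$ by $u_{\sigma^*}$, where $\sigma^*$ is the representative of the group of $\sigma$. This preserves (a): the new first inequality for $(\sigma,\tau)$ is the old one for $(\sigma^*,\tau)$, and the new second inequality is the old one for $(\sigma,\tau^*)$. So we may assume that $u$ is constant on each group.

Put $\rho=\delta/4$. The differences $u_\sigma-v_\sigma$ can be covered by at most $9/\delta$ intervals of length $\rho$. It suffices to show that each set
$$S_y=\{\sigma\in S:\ y\le u_\sigma-v_\sigma\le y+\rho\}$$
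has at most $8$ elements.

For the members of $S_y$ in one group, the numbers $v_\sigma$ lie in an interval of length $\rho$. This interval contains at most one $c_t$, so by (b) all pairs of these strings have the same splitting level. Hence $S_y$ has at most two members in each group.

Now let $S'\subset S_y$ contain at most one member of each group. We must show that $|S'|\le4$. For distinct $\sigma,\tau\in S'$, both $u_\sigma+v_\tau$ and $u_\tau+v_\sigma$ exceed $v_\sigma+v_\tau+y$ by an amount in $[0,\rho]$. By (a), the number $c_{t(\sigma,\tau)}$ lies between them, so
\begin{equation}\label{mid}
0\le c_{t(\sigma,\tau)}-v_\sigma-v_\tau-y\le\rho.
\end{equation}
Assume $|S'|\ge2$, and split $S'$ into two nonempty parts $S'_0,S'_1$ according to the first digit on which its members do not all agree. Fix $\tau\in S'_1$. Since $t(\sigma,\tau)$ is the same for all $\sigma\in S'_0$, \eqref{mid} shows that the numbers $v_\sigma$, $\sigma\in S'_0$, lie in an interval of length $\rho$. Applying \eqref{mid} to pairs $\sigma,\sigma'\in S'_0$, we see that all the numbers $c_{t(\sigma,\sigma')}$ lie in an interval of length $3\rho<\delta$. So all these pairs have the same splitting level, and $|S'_0|\le2$. In the same way $|S'_1|\le2$.
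\end{proof}

\section{Proof of Theorem \ref{main}}

As in the construction of K\'arolyi and Valtr \cite{KV} for points, we start from one object and double it $m$ times at rapidly decreasing scales. The new feature is the direction of the doubling. It is built from multiplication of complex numbers, so that the supporting hyperplane and the point of contact enter through the sum of two angles.

Here $p,q\ge2$ and $p+q=d+1$. Put $\delta=1/(2hm)$, and let $R>1$ be a large parameter. For $\lambda\in\R^p$ and a \emph{level} $t\in[m]$, define the \emph{terms}
$$\lambda^{(2)}(t)=\lambda_1+\ii\lambda_2,\qquad \lambda^{(r)}(t)=R^{(r-2)t}\lambda_r\quad(3\le r\le p),$$
where in this display subscripts denote coordinates. Let $\lambda[t]\in\mathbb C$ be the sum of these terms and $\|\lambda\|_t$ the largest of their absolute values. Define $x^{(s)}(t)$ for $2\le s\le q$, and then $x[t]$ and $\|x\|_t$, in the same way for $x\in\R^q$. Let $A_t$ be the real $p\times q$ matrix with
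$$\lambda^{\top}A_tx=\operatorname{Im}\bigl(e^{-\ii t\delta}\,\lambda[t]\,x[t]\bigr).$$
Our flats are $U_\sigma=U(M_\sigma)$, where
$$M_\sigma=\sum_{t=1}^m\sigma_tR^{-(d-2)t}A_t,\qquad\sigma\in\{0,1\}^m.$$

Since $(p-2)+(q-2)=d-3$, for $t'>t$ we have
$$|\lambda^{\top}A_{t'}x|\le pq\,R^{(d-3)(t'-t)}\|\lambda\|_t\|x\|_t.$$
Summing a geometric series, we find that if $\sigma\prec\tau$ split at level $t$, then
\begin{equation}\label{lead}
\Bigl|R^{(d-2)t}\lambda^{\top}(M_\tau-M_\sigma)x-\operatorname{Im}\bigl(e^{-\ii t\delta}\lambda[t]\,x[t]\bigr)\Bigr|\le\frac{pq}{R-1}\,\|\lambda\|_t\|x\|_t.
\end{equation}

\begin{prop}\label{local}
If $R$ is sufficiently large, then any at most $h$ of the flats $U_\sigma$ have a strict support system.
\end{prop}

\begin{proof}
Let $N_1,\dots,N_{h'}$, where $h'\le h$, be their matrices, listed in the order $\prec$. Take
$$\lambda_a=\Bigl(\cos\frac ah,\,-\sin\frac ah,\,0,\dots,0\Bigr),\qquad x_a=\Bigl(\cos\frac ah,\,\sin\frac ah,\,0,\dots,0\Bigr).$$
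The first coordinate of $x_a$ is positive. Let $a<b$, and let $t$ be the corresponding splitting level. By \eqref{lead}, up to an error of at most $pq/(R-1)$, the numbers
$$R^{(d-2)t}\lambda_a^{\top}(N_b-N_a)x_b\qquad\text{and}\qquad R^{(d-2)t}\lambda_b^{\top}(N_a-N_b)x_a$$
equal $\sin\bigl(\frac{b-a}h-t\delta\bigr)$ and $\sin\bigl(\frac{b-a}h+t\delta\bigr)$, respectively. Both angles lie in $[\frac1{2h},1]$, so both numbers are positive for large $R$.
\end{proof}

In particular, the $2^m$ flats are distinct for large $R$.

\begin{prop}\label{global}
There is a constant $C=C(d)$ such that, if $R$ is sufficiently large, no subfamily of more than $Chm^{d-2}$ of the flats $U_\sigma$ has a weak support system.
\end{prop}

\begin{proof}
There are finitely many sets $S\subset\{0,1\}^m$. So it suffices to bound $|S|$ under the assumption that $\{U_\sigma:\sigma\in S\}$ has a weak support system $(\lambda_\sigma,x_\sigma)_{\sigma\in S}$ for every $R$ in some sequence tending to infinity. The vectors $\lambda_\sigma,x_\sigma$ depend on $R$.

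\parag{Dominant terms.} Pass to a subsequence along which every coordinate of every $\lambda_\sigma$ and $x_\sigma$ has constant sign (positive, negative or zero), and all the ratios
$$\lambda_\sigma^{(r)}(t)/\|\lambda_\sigma\|_t,\qquad x_\sigma^{(s)}(t)/\|x_\sigma\|_t$$
converge. We may also assume that the complex numbers $\lambda^{(2)}_\sigma$ and $x^{(2)}_\sigma$, which do not depend on $t$, have limiting directions $e^{\ii u_\sigma}$ and $e^{\ii v_\sigma}$ with $u_\sigma,v_\sigma\in[0,2\pi)$. If one of these numbers is identically zero, we set its angle to $0$.

Let $r_\sigma(t)$ be the largest $r$ for which $\lambda_\sigma^{(r)}(t)/\|\lambda_\sigma\|_t$ has a nonzero limit, and define $s_\sigma(t)$ from $x_\sigma$ in the same way. Passing from $t$ to $t+1$ divides the ratio of a term to any term of larger index by at least $R$. Hence at level $t+1$ all the terms of index smaller than $r_\sigma(t)$ have limit zero. It follows that $r_\sigma$ is nondecreasing, and that if $r_\sigma(t+1)=r_\sigma(t)$, then exactly one term has a nonzero limit at level $t+1$. The same holds for $s_\sigma$.

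Call a level $t$ \emph{regular} for $\sigma$ if $t\ge2$, $r_\sigma(t)=r_\sigma(t-1)$ and $s_\sigma(t)=s_\sigma(t-1)$. At most $1+(p-2)+(q-2)=d-2$ levels are not regular.

Now partition $S$ into classes, putting two strings in the same class if they have the same
\begin{itemize}
\item functions $r_\sigma$ and $s_\sigma$, and the same digits at the levels which are not regular;
\item signs of the coordinates of $\lambda_\sigma$ and of $x_\sigma$;
\item integer parts of $u_\sigma$ and of $v_\sigma$.
\end{itemize}
There are at most $(m+1)^{p-2}$ nondecreasing functions from $[m]$ to $\{2,\dots,p\}$, and at most $(m+1)^{q-2}$ from $[m]$ to $\{2,\dots,q\}$. So the number of classes is $O_d(m^{d-3})$. It remains to show that each class $S'$ has at most $72/\delta=144hm$ elements.

\parag{Inside one class.} Write $r$ and $s$ for the common functions of $S'$. Every splitting level $t$ of a pair in $S'$ is regular. At such a level
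$$\lambda_\sigma[t]/\|\lambda_\sigma\|_t\to e^{\ii u_\sigma(t)},\qquad x_\sigma[t]/\|x_\sigma\|_t\to e^{\ii v_\sigma(t)}.$$
Here $u_\sigma(t)=u_\sigma$ if $r(t)=2$, while if $r(t)>2$, then $u_\sigma(t)\in\{0,\pi\}$ is the same for all $\sigma\in S'$. The angle $v_\sigma(t)$ is described in the same way by $s(t)$. Apply \eqref{weak} to the pairs $(\sigma,\tau)$ and $(\tau,\sigma)$, use \eqref{lead}, and pass to the limit. For $\sigma\prec\tau$ in $S'$ with splitting level $t$, this gives
\begin{equation}\label{sine}
\sin\bigl(u_\sigma(t)+v_\tau(t)-t\delta\bigr)\ \ge\ 0\ \ge\ \sin\bigl(u_\tau(t)+v_\sigma(t)-t\delta\bigr).
\end{equation}

The levels with $r(t)=s(t)=2$ form an initial segment $\{1,\dots,T\}$, possibly empty. Since $0<t\delta\le1/2$, all the numbers $u_\sigma+v_\tau-t\delta$ with $\sigma,\tau\in S'$ lie in one interval of length $5/2<\pi$. If some pair splits at a level $t\le T$, then by \eqref{sine} this interval contains a multiple $j\pi$ of $\pi$, which is unique. On this interval, $\sin\theta$ has the sign of $(-1)^j(\theta-j\pi)$. Thus \eqref{sine} is condition (a) of Lemma \ref{count}, with $c_t=t\delta+j\pi$ and $\omega_t=(-1)^j$.

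Next consider a splitting level $t>T$. We cannot have both $r(t)>2$ and $s(t)>2$, for then \eqref{sine} would give $\sin(t\delta)=0$. Suppose first that $r(T+1)>2$. By monotonicity $r(t)>2$, and therefore $s(t)=2$. Now \eqref{sine} says that $\sin(v_\sigma-t\delta)$ and $\sin(v_\tau-t\delta)$ have a nonpositive product. So a number of the form $c_t=t\delta+j'\pi$, with $j'\in\mathbb Z$, lies between $v_\sigma$ and $v_\tau$. It is the same number for all pairs splitting at level $t$, because the $v_\sigma$ lie in an interval of length $1$. This is condition (b). If instead $r(T+1)=2$, then $s(T+1)>2$, and we get (b) with $u$ in place of $v$. In this case we interchange $u$ and $v$, which only changes the signs $\omega_t$ in (a).

At the levels where no pair splits, put $c_t=t\delta$. Since $c_t\equiv t\delta\pmod\pi$ for all $t$, the numbers $c_t$ are at pairwise distance at least $\delta$. Lemma \ref{count} now gives $|S'|\le72/\delta$.
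\end{proof}

Fix an $R$ for which both propositions hold. By Lemma \ref{support}(b), their conclusions remain true after a small perturbation which makes the family generic. Lemma \ref{support}(a) then yields Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{helly}}

We may assume that $h\ge2$. For $1\le k\le d-2$, apply Theorem \ref{main} with $m$ so large that $2^m>Chm^{d-2}$.

It remains to treat hyperplanes in $\R^d$ with $d\ge3$. A convex polytope touching the hyperplanes must choose one side of each. We start from the classical cyclic arrangement, and add hyperplanes which force these choices to satisfy a long, inconsistent cycle of parity conditions.

\parag{The construction.} Identify $\R^{d+1}$ with the space of real polynomials $f$ of degree at most $d$, with first coordinate $f(0)$. We describe a hyperplane $U$ by a linear functional $a$ with kernel $\widehat U$. A weak support system then consists of signs $\varepsilon_a$ and nonzero polynomials $f_a$ such that
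$$a(f_a)=0\qquad\text{and}\qquad\varepsilon_{a'}\,a'(f_a)\ge0\quad\text{for all }a,a'.$$

Let $L=h+1$ and $N=2(d+1)^2L$. Cut $[N]$ into consecutive \emph{blocks} $B_1,\dots,B_L$ of equal length. Cut each block into $d+1$ \emph{runs} of $2(d+1)$ consecutive integers, and each run into $d+1$ pairs $\{s,s+1\}$. Block indices are taken modulo $L$. Put $\omega_b=1$ for $b<L$, and $\omega_L=-1$.

Our family contains the $N$ functionals $e_t(f)=f(t)$, $t\in[N]$. In addition, for every $b\in[L]$ and every run $I\subset B_b$, match the $d+1$ pairs in $I$ with the $d+1$ runs $J\subset B_{b+1}$. If $\{s,s+1\}\subset I$ is matched with $J$, we include the functional
$$g_{I,J}(f)=f(s)+f(s+1)-\eta\,\omega_b\sum_{t\in J}f(t),$$
and say that it has \emph{type} $b$. Here $\eta>0$ is small. Note that different functionals $g_{I,J}$ use disjoint pairs $\{s,s+1\}$.

\parag{The family has no weak support system.} Suppose that it has one, and write $\varepsilon_t$ for the sign attached to $e_t$. Every polynomial $f$ of the system satisfies $\varepsilon_tf(t)\ge0$ for all $t\in[N]$.

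The sequence $\varepsilon_1,\dots,\varepsilon_N$ changes sign at most $d$ times. Otherwise it alternates along some $t_0<\dots<t_{d+1}$, and then all the summands in the identity
$$\sum_{i=0}^{d+1}\frac{f(t_i)}{\prod_{j\ne i}(t_i-t_j)}=0$$
have the same weak sign. So $f$ has $d+2$ roots, which is impossible.

Hence each block $B_b$ contains a run $I_b$ on which $\varepsilon_t$ takes a constant value $\gamma_b$. The product of the numbers $\gamma_b\gamma_{b+1}$ over all $b\in[L]$ is $1$, whereas the product of the $\omega_b$ is $-1$. So $\gamma_b\gamma_{b+1}=-\omega_b$ for some $b$. Let $g=g_{I_b,I_{b+1}}$, with pair $\{s,s+1\}$, and let $f=f_g$. Then
$$0=\gamma_b\,g(f)=\gamma_bf(s)+\gamma_bf(s+1)+\eta\sum_{t\in I_{b+1}}\gamma_{b+1}f(t).$$
All the summands are nonnegative, so $f$ vanishes on $I_{b+1}$. As $|I_{b+1}|>d$, we get $f=0$, a contradiction.

\parag{Small subfamilies have strict support systems.} A subfamily of size at most $h=L-1$ contains no functional of some type $b_0$. So it suffices to find a strict system for the family obtained by deleting all the functionals of type $b_0$.

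If $b_0=L$, put $w(z)=1$. Otherwise put $w(z)=1-z/\xi$, where $\xi$ is the half-integer between $B_{b_0}$ and $B_{b_0+1}$. Then $w(0)=1$, the polynomial $w$ has a constant sign $\gamma_b$ on each block $B_b$, and
$$\gamma_b\gamma_{b+1}=\omega_b\qquad\text{for all }b\ne b_0.$$
Give $e_t$ the sign of $w(t)$, and give each remaining functional of type $b$ the sign $\gamma_b$.

For $e_t$ take the polynomial $f(z)=(z-t)^2w(z)$. It vanishes at $t$ and has the sign of $w$ at $0$ and at every other point of $[N]$. If $g$ has type $b$ and pair $\{s,s+1\}$, then as $\eta\to0$ the number $\gamma_bg(f)$ tends to $|f(s)|+|f(s+1)|$, which is positive.

Now let $g=g_{I,J}$ have type $b\ne b_0$ and pair $\{s,s+1\}$. Put $F(z)=(z-s)(z-s-1)w(z)$. Since $\gamma_b\omega_b=\gamma_{b+1}$, we have
$$\gamma_bg(F)=-\eta\sum_{t\in J}|F(t)|<0,\qquad\gamma_bg(w)=|w(s)|+|w(s+1)|+O(\eta)>0.$$
So $\kappa=-g(F)/g(w)$ is positive and tends to $0$ with $\eta$. For $g$ take the polynomial
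$$f(z)=F(z)+\kappa w(z)=\bigl((z-s)(z-s-1)+\kappa\bigr)w(z).$$
Then $g(f)=0$, and $f$ has the sign of $w$ at $0$ and at every point of $[N]$. If $g'\ne g$ has type $b'$ and pair $\{s',s'+1\}$, then $\gamma_{b'}g'(f)$ tends to $|F(s')|+|F(s'+1)|>0$ as $\eta\to0$.

All these polynomials have degree at most $3\le d$, and all are positive at $0$. So for small $\eta$ they form a strict support system. As $L\ge3$, this also shows that our functionals define distinct affine hyperplanes. By Lemma \ref{support}, a small generic perturbation of the family has the properties required in Theorem \ref{helly}. \qed

\section{Proof of Theorem \ref{growth}}

For (i), apply Theorem \ref{main} with $h=2$ and with the largest $m$ for which $2Cm^{d-2}<n$. It gives $ES_d(k,n)>2^m$.

For (ii), put $r=\max(k+1,d-k)$. Then $r\ge2$, and Proposition \ref{reduce} gives
\begin{equation}\label{upper}
ES_d(k,n)\le ES_r(2n).
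\end{equation}
We have $r=2$ exactly when $d=2$ or $(d,k)=(3,1)$, and in these cases the right-hand side is $2^{O(n)}$. The matching lower bound comes from \cite{ES60} for points in the plane, from \cite{ES60} and the last inequality of Proposition \ref{reduce} for lines in the plane, and from (i) for lines in space. In every other case $r\ge3$, and we combine \eqref{upper} with \eqref{points}. \qed

\section{Concluding remarks}

Theorem \ref{growth} determines the order of $\log ES_3(1,n)$, but not the base of the exponential, which is at most $2$. It would be interesting to know whether the base is smaller than $2$.

For $d\ge4$ the order of $\log ES_d(k,n)$ remains open. For lines and for $(d-2)$-flats, however, the only missing ingredient is an upper bound for points. In these two cases Theorem \ref{growth}(i) and \eqref{upper} give
$$2^{\Omega(n^{1/(d-2)})}\le ES_d(k,n)\le ES_{d-1}(2n).$$
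So our exponent $1/(d-2)$ is optimal if F\"uredi's conjecture holds, even in the weak form $\log ES_{d-1}(n)\le n^{1/(d-2)+o(1)}$. For $2\le k\le d-3$ this would still leave a gap, between the exponents $1/(d-2)$ and $1/\max(k,d-k-1)$. The first such case is that of planes in $\R^5$.

\begin{thebibliography}{9}

\bibitem{BKP} I. B\'ar\'any, G. Kalai and A. P\'or, Erd\H{o}s--Szekeres theorem for $k$-flats, \emph{Discrete Comput. Geom.} 69 (2023), 1232--1240; arXiv:2103.13185.

\bibitem{BRT} I. B\'ar\'any, E. Rold\'an-Pensado and G. T\'oth, Erd\H{o}s--Szekeres theorem for lines, \emph{Discrete Comput. Geom.} 54 (2015), 669--685.

\bibitem{ES35} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{ES60} P. Erd\H{o}s and G. Szekeres, On some extremum problems in elementary geometry, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 3--4 (1960/61), 53--62.

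\bibitem{KV} G. K\'arolyi and P. Valtr, Point configurations in $d$-space without large subsets in convex position, \emph{Discrete Comput. Geom.} 30 (2003), 277--286.

\bibitem{PZ} C. Pohoata and D. Zakharov, Convex polytopes from fewer points, arXiv:2208.04878.

\bibitem{Shao} Y. A. Shao, The Erd\H{o}s--Szekeres problem in higher dimensions, arXiv:2612.36101.

\bibitem{Suk} A. Suk, On the Erd\H{o}s--Szekeres convex polygon problem, \emph{J. Amer. Math. Soc.} 30 (2017), 1047--1053.

\end{thebibliography}

\end{document}
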